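\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ha}{ha}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
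\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bNb}{\overline{\mathbf{N}}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}

\title{Mod $p$ local-global compatibility for irregular weight Picard modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p \ge 5$ be inert in an imaginary quadratic field. We prove that the Galois representation attached to any mod $p$ Picard eigenform of irregular weight $(k,2)$, with $0 \le k \le p-1$, has at $p$ a conjugate self-dual crystalline lift of Hodge--Tate weights $(k+2,1,1)$. This was conjectured by S\"onne. No hypothesis is made on the Hecke eigensystem. For irreducible representations and $1 \le k \le p-4$ we also prove a converse, analogous to the companion form theorem in weight one. The main new idea is that irregular forms occur outside the middle degree in the mod $p$ Hodge cohomology of a coefficient system of regular weight, where they force Frobenius on prismatic cohomology to degenerate.
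\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper determines the behaviour at $p$ of the Galois representations attached to mod $p$ Picard modular forms of small irregular weight. We first recall the model for such results, which is the case of the modular curve. Throughout, $E$ is an imaginary quadratic field and $p \ge 5$ is a prime inert in $E$.

\subsection{Weight one modular forms}
The Galois representation of a mod $p$ eigenform of weight one is unramified at $p$. Conversely, an irreducible representation which arises in weight $p$ and is unramified at $p$ arises in weight one \cite{Gro, CV, Edi, Wie}. Weight one forms need not lift to characteristic $0$, so the first statement does not follow from the theory over $\mathbb{C}$. A refinement of it underlies the modularity lifting theorem of Calegari--Geraghty \cite{CG}.

\subsection{The work of Kansal--Levin--Savitt and S\"onne}
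For Hilbert modular forms of partial weight one, Diamond--Sasaki \cite{DS} predict a crystalline lift with irregular Hodge--Tate weights. Following their work and that of Wiersema, Kansal--Levin--Savitt \cite{KLS} deduce this from compatibility in regular weights, for unramified $p \ge 7$. They produce several congruences to regular weights, and then intersect the corresponding loci in the Emerton--Gee stack for $\GL_2$.

Now let $\Sh_K$ be the Picard modular surface for $E$, of a neat level $K$ which is hyperspecial at $p$. Let $\omega$ be the rank two summand of its Hodge bundle, belonging to the embedding $\tau_0$, and put $\omega(k,l) = \Sym^k\omega \otimes (\det\omega)^l$. The irregular weights are those with $l = 2$. S\"onne \cite{Son} constructs a congruence from these weights to forms on a definite unitary group. The purpose of that congruence is the compatibility statement \cite[Conjecture 1.4]{Son}, on which further work is announced there.

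\subsection{Main results}
We prove this conjecture. Write $\rho_f$ for the semisimple representation of $G_E$ attached to an eigenform $f$, normalized to be conjugate self-dual (see \S\ref{sect:galois}).

\begin{theorem} \label{thm:main}
Let $0 \le k \le p-1$, and let $f \in H^0(\Sh_{K,\overline{\F}_p}, \omega(k,2))$ be a Hecke eigenform. Then $\rho_f|_{G_{E_p}}$ has a conjugate self-dual crystalline lift with $\tau_0$-labelled Hodge--Tate weights $(k+2,1,1)$.
\end{theorem}

For the converse, let $\cQ$ be the dual of the rank one summand of the Hodge bundle. The role of weight $p$ is played by the bundle $\omega(p-1,2) \otimes \cQ^{k+1-p}$. It has regular weight, with Hodge--Tate cocharacter $(p+1,1,k+2-p)$.

\begin{theorem} \label{thm:converse}
Let $1 \le k \le p-4$, and let $\rb : G_E \to \GL_3(\overline{\F}_p)$ be irreducible. The following are equivalent.
\begin{enumerate}[(i)]
\item $\rb$ arises from an eigenform in $H^0(\Sh_{K,\overline{\F}_p}, \omega(k,2))$.
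\item $\rb$ arises from an eigenform in $H^0(\Sh_{K,\overline{\F}_p}, \omega(p-1,2) \otimes \cQ^{k+1-p})$, and $\rb|_{G_{E_p}}$ has a conjugate self-dual crystalline lift with $\tau_0$-labelled Hodge--Tate weights $(k+2,1,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} has no genericity or Taylor--Wiles hypothesis, and $\rho_f$ may be reducible. It includes the weights $k=0$ and $k=p-1$ singled out in \cite{Son}.
\item The conjecture is stated in \cite{Son} for all odd $p$. We do not treat $p=3$. We also prove nothing about representations valued in non-reduced Hecke algebras.
\item We use the description of strata in \cite{Son}, but not the congruence constructed there.
\end{enumerate}
\end{remark}

\subsection{Lattices and congruences}
Put $r = k+1$, and twist so that the desired weights become $(r,0,0)$. To $\rb$ we attach a set of \textit{types}, which record the elementary divisors of Frobenius on certain lattices in its $(\varphi,\Gamma)$-module. A crystalline lift produces a type close to its weights. In the other direction, the type $(r,0,0)$ produces a crystalline lift.

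For $2 \le r \le p-2$, multiplication by Verschiebung gives congruences to the weights $(r,-1,-p)$ and $(r-1,0,-p)$. The sum of the two resulting lattices has type $(r,0,0)$. This is a rank three form of the strategy of \cite{DS, KLS}. For $r=1$ the second congruence does not exist, and for $r = p-1$ and $r=p$ the lattice argument fails.

\subsection{Degeneration of Frobenius}
For these three weights, and for the converse, we take lattices from prismatic cohomology. Let $r \le p-1$, and consider the coefficient system with infinitesimal character $(p,0,r-p)$. Modulo $p$, the irregular bundle is a subbundle of the middle term of its BGG complex. An irregular form thus gives a Hodge class of degree $1$, which cannot survive to de Rham cohomology. Its non-zero differential lowers the rank of Frobenius on prismatic $H^2$, and this yields a lattice of smaller type. For $r=p$ we use an exact sequence, built from the Cartier operator, which relates the weights $k=0$ and $k=p-1$ to a Hasse--Witt map.

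Mod $p$ BGG complexes and their differential operators have been studied by Ortiz \cite{Ort}, mainly in generic regular weights. The middle map of our exact sequence is a form of the theta operator of de Shalit--Goren \cite{dSG1}.

\subsection{Contents of the paper}
The local theory is in \S\ref{sect:wach}. In \S\ref{sect:picard} we prove the vanishing results, the two congruences and the exact sequence. In \S\ref{sect:prism} we construct lattices from prismatic cohomology. The two theorems are proved in \S\ref{sect:proofs}.

\subsection{Notation}
\subsubsection{Coefficients}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, enlarged whenever necessary, with uniformizer $\varpi$ and residue field $\F$. The embeddings $\cO_{E_p} = \Z_{p^2} \to \cO$ are $\tau_i$, for $i \in \Z/2$. The cyclotomic character has Hodge--Tate weight $-1$. We write $\rb^{(p)}$ for the representation obtained by raising the matrix entries of $\rb$ to the $p$-th power.

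\subsubsection{Tuples}
Tuples of integers are regarded as multisets, and $|t|$ is the sum of the entries of $t$. We write $t' \preceq t$ if $|t'| = |t|$, the two multisets agree modulo $p$, and all entries of $t'$ lie in $[\min t, \max t]$.

\subsubsection{Polarizations}
A \textit{polarization} of a representation $\rho$ of $G_E$ is a perfect symmetric invariant form on $\Ind_{G_E}^{G_\Q}\rho = \rho \oplus \rho^c$ for which both summands are isotropic. We use the same definition for $G_{E_p}$. Over $\overline{\F}_p$ any two polarizations are isomorphic, because a self-adjoint automorphism has a self-adjoint square root.

\section{Wach lattices} \label{sect:wach}

\subsection{Wach modules}
Let $\varphi$ and $\gamma$ act $\cO$-linearly on $\cO[[x]]$, raising $1+x$ to the powers $p$ and $1+p$. Following \cite{Wac}, put
\[
z = -p + \sum_{a \in \F_p}(1+x)^{[a]}, \qquad q = z+p, \qquad \Lambda = \cO[[z]] = \cO[[x]]^{\F_p^\times}.
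\]
Then $\gamma(q) = (1+\epsilon)q$ and $\varphi(\epsilon) = uq^{p-1}\epsilon$, where $\epsilon/z$ and $u$ are units of $\Z_p[[z]]$. The operator $\nabla = (\gamma-1)/\epsilon$ satisfies
\begin{equation} \label{eq:nabla}
\nabla(am) = \nabla(a)m + \gamma(a)\nabla(m), \qquad \nabla(q^j) = [j]q^j, \qquad \nabla\varphi = uq^{p-1}\varphi\nabla,
\end{equation}
where now $[j] = ((1+\epsilon)^j-1)/\epsilon$. Note that $[j] \equiv j \bmod z$, and that the $[j]$ have distinct images in $\Lambda/q = \cO$.

A \textit{Wach module} $\bN$ consists of finite free $\Lambda$-modules $\bN_0, \bN_1$ with semilinear actions of $\gamma$ which are trivial modulo $z$, together with equivariant isomorphisms $\varphi : \varphi^*\bN_{i+1}[1/q] \to \bN_i[1/q]$. By \cite[\S III.4]{Ber}, after taking $\F_p^\times$-invariants, Wach modules are equivalent to lattices in crystalline representations of $G_{E_p}$. The equivalence is compatible with $(\varphi,\Gamma)$-modules. Write $\Phi(-)$ for the span of $\varphi(-)$. The $\tau_i$-labelled weights, which we call the weights of $\bN_i$, are the exponents of the elementary divisors of $\Phi\bN_{i+1}$ in $\bN_i$ at the prime $(q)$. A bar denotes reduction modulo $\varpi$.

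Let $L, M$ be $\F[[z]]$-lattices in one space. We write $[L:M] = (\nu_j)$ if $L$ has a basis $(e_j)$ such that $(z^{\nu_j}e_j)$ is a basis of $M$. A \textit{Wach lattice} is a $\nabla$-stable lattice $L$. Its \textit{residues} $\res(L)$ are the eigenvalues of $-\nabla$ on $L/zL$. By \eqref{eq:nabla}, $\Phi L$ is a Wach lattice whose residues are all zero.

The next lemma is the Wach module form of a known congruence for Breuil--Kisin modules. See \cite{GL}, and \cite{BGK} for a stronger result.

\begin{lemma} \label{lem:res}
\begin{enumerate}[(i)]
\item For Wach lattices $L, M$ we have $\res(M) = \res(L) - [L:M]$ in suitable orderings.
\item Let $\bN$ be a Wach module, and let $w$ be the tuple of weights of $\bN_i$. Then the eigenvalues of $\nabla$ on $\bN_i/q$ are the $[-w_j]$, and $[\bNb_i : \Phi\bNb_{i+1}] \preceq w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $L/zL$ by the images of the $L \cap z^{-j}M$. The dimension of the $j$-th graded piece is the multiplicity of $j$ in $[L:M]$. Multiplication by $z^j$ identifies it with the corresponding graded piece of $M/zM$, and adds $j$ to $\nabla$. This proves (i). The same argument over $\Lambda_{(q)}$ gives the eigenvalues in (ii). Reducing them modulo $\varpi$ and using (i) gives the congruence required for $\preceq$. Finally, $\det\varphi$ is $q^{|w|}$ times a unit, and $q^{\max w}\bN_i \subseteq \Phi\bN_{i+1} \subseteq q^{\min w}\bN_i$, since these statements hold at every height one prime.
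\end{proof}

\subsection{Types}
For the rest of this section, $\rb$ is a polarized three-dimensional representation of $G_{E_p}$ over $\F$. Let $D_0 \oplus D_1$ be its $(\varphi,\gamma)$-module over $\F((z))$. The polarization identifies $D_1$ with the dual of $D_0$. For a Wach lattice $L \subset D_0$ put
\[
\Psi L = \Phi(L^\vee) = (\Phi L)^\vee \subset D_0, \qquad t(L) = [L : \Psi L].
\]

\begin{definition}
We say that $\rb$ \textit{has type} $t$ if $t = t(L)$ for some Wach lattice $L \subset D_0$.
\end{definition}

By Lemma \ref{lem:res}, $t(L) \equiv \res(L) \bmod p$, and a polarized crystalline lift with $\tau_0$-weights $w$ gives a type $\preceq w$. Sums of Wach lattices are Wach lattices, and
\begin{equation} \label{eq:psi}
\begin{gathered}
\Psi(L+M) = \Psi L \cap \Psi M, \qquad [\Psi L : \Psi M] = -p[L:M], \qquad t(\Psi L) = -p\,t(L), \\
|t(M)| = |t(L)| - (p+1)\,|[L:M]|.
\end{gathered}
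\end{equation}
In particular, all types of $\rb$ have the same sum modulo $p+1$. Replacing $L$ by $z^{-1}L$ adds $p+1$ to every entry of the type. Twisting by a polarized crystalline character of $\tau_0$-weight $j$ adds $j$ to every entry. Passing to $\rb^\vee$ or to $\rb^{(p)}$ exchanges $D_0$ and $D_1$, and so negates all types.

Suppose that the entries of $t(L)$ lie in $[\alpha,\beta]$ and those of $t(M)$ in $[\alpha',\beta']$. Put $a = \max[L:M]$ and $b = -\min[L:M]$. The triangle inequality along the chain $\Psi L, L, M, \Psi M$ gives
\begin{equation} \label{eq:dist}
pa \le b + \beta - \alpha', \qquad pb \le a + \beta' - \alpha.
\end{equation}

\begin{lemma} \label{lem:HV}
Let $1 \le r \le p-2$. If $\rb$ has a type $\preceq (r,-1,-p)$ and a type $\preceq (r-1,0,-p)$, then it has type $(r,0,0)$.
\end{lemma}
\begin{proof}
Let $L$ and $M$ be the two lattices. Then $|[L:M]| = 0$, and $L \ne M$ because their residues differ. By \eqref{eq:dist}, $pa \le b+2p-2$ and $pb \le a+2p-3$. Adding gives $a+b \le 3$, and then the two inequalities force $a, b \le 1$. Thus $[L:M] = (1,0,-1)$.

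The lattice $N = L+M$ contains each of $L$ and $M$ with colength one, so $|t(N)| = r$. Its residues are obtained from $(r-1,0,0)$ by adding $1$ to one entry, so they do not include $-1$. They are obtained in the same way from $(r,-1,0)$, so they are $(r,0,0)$. Moreover
\[
\Psi N = \Psi L \cap \Psi M \supseteq z^rL \cap z^{r-1}M \supseteq z^{r+1}N.
\]
Hence all entries of $t(N)$ are less than $p$. The residues and the sum now force $t(N) = (r,0,0)$.
\end{proof}

\begin{lemma} \label{lem:pp0}
If $\rb$ has type $(p,p,0)$ and a type $\preceq (p-2,0,-p)$, then it has type $(p-1,0,0)$.
\end{lemma}
\begin{proof}
Let $L$ and $M$ be the two lattices. Then $[L:M]$ has sum $2$ and is congruent to $(2,0,0)$ modulo $p$. By \eqref{eq:dist}, $(p-1)(a+b) \le 3p-2$, so $a+b \le 3$. Hence $[L:M] = (2,0,0)$. The lattice $N = M+zL$ has colength one in $L$. So it has residues $(-1,0,0)$, and $|t(N)| = p-1$. Finally,
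\[
\Psi N = \Psi M \cap z^{-p}\Psi L \supseteq z^{p-2}M \cap L \supseteq z^{p-1}N,
\]
and we conclude as before.
\end{proof}

\subsection{Admissible pairs}
Cohomology will give us Wach lattices $L \subset D_0$ and $M^\vee \subset D_1$ which are not known to be dual to each other.

\begin{definition}
Let $1 \le r \le p-1$. A pair $(L,M)$ of Wach lattices in $D_0$ is \textit{$r$-admissible} if all entries of $[L:\Psi M]$ and $[M:\Psi L]$ lie in $\{r-p, 0, r, p\}$.
\end{definition}

The residues of $L$ and $M$ then lie in $\{0,r\}$. Let $d$ be the largest absolute value of an entry of $[L:M]$. The chain $\Psi L, M, L, \Psi M$ gives
\begin{equation} \label{eq:adm}
pd \le d + 2p - r.
\end{equation}

\begin{lemma} \label{lem:adm-1}
Suppose that $\rb$ has a type $\preceq (1,-1,-p)$, and a $1$-admissible pair $(L,M)$ such that $p$ is not an entry of $[L:\Psi M]$. Then $\rb$ has type $(1,0,0)$.
\end{lemma}
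\begin{proof}
By \eqref{eq:adm} we have $d \le 2$, so the entries of $t(M)$ lie in $[-p-1,3]$. In view of the residues, they lie in $\{0,1,-p,1-p\}$. Modulo $p+1$ these four numbers are $0,1,1,2$, while $|t(M)| \equiv 1$. Since $p+2 > 6$, the type $t(M)$ is $(1,0,0)$ or $(0,0,-p)$. In the second case, apply Lemma \ref{lem:HV} with $r=1$.
\end{proof}

\begin{lemma} \label{lem:adm-p-1}
Suppose that $\rb$ has a type $\preceq (p,0,-1)$, but does not have type $(p,p,0)$. Let $(L,M)$ be a $(p-1)$-admissible pair.
\begin{enumerate}[(i)]
\item We have $L = M$, and $t(L)$ is $(p-1,0,0)$ or $(p,0,-1)$.
\item There is no $v \in L \setminus zL$ with $\nabla v \equiv v \bmod zL$ and $\varphi(v) \in z^{-1}M^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $d \le 1$. Let $N$ be any of $L$, $M$ and $L+M$. Its residues lie in $\{0,-1\}$. We claim that the entries of $t(N)$ lie in $[-2,p+1]$, and hence in $\{0,-1,p,p-1\}$. For $L$ and $M$ this follows from $d \le 1$. For $L+M$ it then follows from
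\[
z^{p+1}(L+M) \subseteq z^p(L \cap M) \subseteq \Psi L \cap \Psi M \subseteq z^{-1}(L+M).
\]
Modulo $p+1$ the four possible entries are $0,-1,-1,-2$, while $|t(N)| \equiv -2$. Thus $t(N)$ is one of $(p-1,0,0)$, $(p,0,-1)$, $(p,p,0)$ and $(0,-1,-1)$. The third is excluded by assumption. So is the fourth, since it gives $t(\Psi N) = (p,p,0)$. Therefore $|t(N)| = p-1$ for all three lattices, and \eqref{eq:psi} gives $L = L+M = M$.

If $v$ is as in (ii), then $N = L + \F z^{-1}v$ is a Wach lattice with residues $(0,0,0)$, and $|t(N)| = 2p$. We have $\Phi N \subseteq z^{-p-1}L^\vee$, so $\Psi N \supseteq z^{p+2}N$. This forces $t(N) = (p,p,0)$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:adm-unique}
Let $2 \le r \le p-2$. Suppose that $\rb$ has a crystalline lift with $\tau_0$-weights $(r,0,0)$ and $\tau_1$-weights $(0,0,-r)$. Then every $r$-admissible pair satisfies $[L:\Psi M] = (r,0,0)$.
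\end{lemma}
\begin{proof}
By Lemma \ref{lem:res}, the lift gives a pair $(L',M')$ with $[L':\Psi M'] = [M':\Psi L'] = (r,0,0)$. Let $d'$ be the largest absolute value of an entry of $[L':L]$ or $[M':M]$. The chains $\Psi M', L', L, \Psi M$ and $\Psi L', M', M, \Psi L$ give $pd' \le d'+p$, so $d' \le 1$. All four lattices have residues in $\{0,r\}$, and $r \not\equiv \pm1$. Lemma \ref{lem:res}(i) now shows that $d' = 0$.
\end{proof}

\subsection{Crystalline lifts}
We construct Wach modules by successive approximation, as in \cite{Wac, BLZ}. For $r \ge p-1$ the first step can be obstructed, and we let Frobenius vary to deal with this.

\begin{proposition} \label{prop:lift}
Let $1 \le r \le p$. If $\rb$ has type $\mu = (r,0,0)$, then it has a polarized crystalline lift with $\tau_0$-weights $\mu$.
\end{proposition}
\begin{proof}
Let $t(L) = \mu$. It suffices to lift $L$ to a free $\Lambda$-module $N$ with an action of $\gamma$ trivial modulo $z$, and to lift $\Psi L \subseteq L$ to an equivariant map $\varphi^*N^\vee \to N$ with cokernel $\Lambda/q^r$. We can then take $\bN_0 = N$ and $\bN_1 = N^\vee$, with the inverse transpose as the second Frobenius.

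\textit{A fixed point equation.} Let $R$ be a complete local noetherian $\cO$-algebra, and let $B \in M_3(R[[z]])$ have constant term $B_0$. Let $N_B$ be the free module on which $\nabla$ has matrix $B$, and let $e'$ be the induced basis of $\varphi^*N_B^\vee$. Then
\[
\nabla e' = -uq^{p-1}e'\,\varphi\bigl(B^t(1+\epsilon B^t)^{-1}\bigr).
\]
Put $e'' = e'$ if $r < p$. If $r = p$, put $e'' = e'(1+\kappa q^{p-1}B_0^t)$, where $\kappa \in \Z_p$ is congruent to $u/[p-1]$ modulo $q$. In both cases $\nabla e'' = q^re''A(B)$ for an integral matrix $A(B)$ with the following properties.
\begin{enumerate}[(a)]
\item $A(B) \equiv cB_0^t \bmod (p,z)$, for a constant $c \in \F_p$.
\item If $B - B'$ has entries in $z\mathfrak{a}$ for an ideal $\mathfrak{a}$, then $A(B)-A(B')$ has entries in $zq^{p-2}\varphi(\mathfrak{a})R[[z]]$.
\end{enumerate}
For $C \in \GL_3(R)$ and $U \in \GL_3(R[[z]])$, let $\mathcal{F}(B)$ be the matrix of $\nabla$ in the basis $e''Cq^{-\mu}U$. This matrix is integral, and
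\begin{equation} \label{eq:F}
\mathcal{F}(B) \equiv U_0^{-1}\bigl(-\operatorname{diag}(\mu) + c\pr(C^{-1}B_0^tC)\bigr)U_0 \mod (p,z),
\end{equation}
where $\pr$ retains only the entries $(2,1)$ and $(3,1)$. A solution of $\mathcal{F}(B) = B$ gives a map $\varphi^*N_B^\vee \to N_B$ of the required form.

\textit{The solution over $\F$.} Choose a basis of $L$, and let $\overline{B}$ be the matrix of $\nabla$. On $\Psi L/z^r\Psi L$ the operator $\nabla$ has eigenvalues $0,1,\dots,r-1$, which are distinct in $\F$. Its kernel is the $\F$-span of $e''$, and its other eigenspaces are divisible by $z$. The submodule $z^rL/z^r\Psi L$ is $\nabla$-stable and free of rank one, so it has a generator in this kernel. Hence the chosen basis has the form $e''\overline{C}z^{-\mu}\overline{U}$, and $\overline{B}$ is a solution for $\overline{C}, \overline{U}$.

\textit{The constant term.} Choose lifts $\widetilde{C}$ and $U$ over $\cO$, and take $C = \widetilde{C}\operatorname{diag}(1+\lambda,1,1)$ for a variable $\lambda$. By (b), the congruence $\mathcal{F}(B) \equiv B \bmod z$ consists of nine equations in the ten unknowns $(B_0,\lambda)$. Let $R'$ be the completed local ring of their scheme of solutions at $(\overline{B}_0,0)$. Then $\dim R' \ge 2$.

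By \eqref{eq:F}, the equations modulo $\varpi$ say that $(1-(1+\lambda)\ell)B_0$ is a constant matrix, where
\[
\ell(B_0) = c\,\overline{U}_0^{-1}\pr(\overline{C}^{-1}B_0^t\overline{C})\overline{U}_0.
\]
The matrices in the image of $\ell$ have the form $vw^t$ with $w$ fixed, and $\ell$ sends all such matrices into a single line. So $\ell^2$ has rank at most one, and $\dim\ker(1-\ell) \le 1$. Also $\det(1-(1+\lambda)\ell)$ is a non-zero polynomial in $\lambda$, as it equals $1$ at $\lambda = -1$. These two facts give $\dim R'/\varpi \le 1$. Hence $R'[1/p] \ne 0$, and after enlarging $\cO$ there is a solution $(B_0,\lambda)$ over $\cO$.

\textit{The higher terms.} Fix this solution. By (b), $\mathcal{F}$ is a contraction of $B_0 + zM_3(\Lambda)$ for the $(\varpi,z)$-adic topology, so it has a unique fixed point. The fixed point is also unique modulo $\varpi$, so it lifts $\overline{B}$.
\end{proof}

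\section{The Picard modular surface} \label{sect:picard}

\subsection{Automorphic vector bundles}
Let $\cX$ be the smooth toroidal compactification of the integral model of $\Sh_K$, base changed to $\cO$ along $\tau_0$, and let $X = \cX_\F$. Its boundary $D$ is a disjoint union of elliptic curves. Let $\cH_0 \oplus \cH_1$ be the isotypic decomposition of the canonical extension of $\cH^1_{\dR}$ of the universal abelian scheme $\mathcal{A}$. Thus $\omega \subset \cH_0$ and $\cQ = \cH_0/\omega$. Put $\cL = \cQ^{-1}$.

We suppress twists by the multiplier character, which do not change the Galois representations below. Then $\cH_1 = \cH_0^\vee$, and the Kodaira--Spencer isomorphism reads $\Omega^1(\log D) \cong \omega \otimes \cL$. As line bundles, $\det\cH_0$ and $\cL|_D$ are trivial. In particular $\det\omega \cong \cL$. The $\Q$-divisor $\cL - \eta D$ is ample for small $\eta > 0$. See \cite{LR, dSG1, dSG2} for these facts.

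It is convenient to index bundles by their Hodge--Tate cocharacters. For $a > b$ put
\[
\cE(a,b;c) = \Sym^{a-b-1}\omega \otimes (\det\omega)^{b+1} \otimes \cQ^{c-1}.
\]
If we forget the Hecke action, this is $\Sym^{a-b-1}\omega \otimes \cL^{b-c+2}$. We have $\omega(k,2) = \cE(k+2,1;1)$. For $a-b \le p$, the Serre dual of $\cE(a,b;c)$ is $\cE(-b,-a;-c)(-D)$. By Koecher's principle, sections over $\Sh_{K,\F}$ extend to $X$.

\subsection{Galois representations} \label{sect:galois}
We use the following standard facts \cite{Rog, LR, CH, BC}, which also fix our normalization.
\begin{enumerate}[(G1)]
\item Let $\pi$ be a characteristic $0$ eigensystem in the cohomology of $\Sh_K$ with coefficients of infinitesimal character $a > b > c$. An eigensystem in $H^0(\cX,\cE(a,b;c))$ is an example. Then $\pi$ has a polarized representation $\rho_\pi : G_E \to \GL_3(\overline{\Q}_p)$, which is crystalline with $\tau_0$-weights $(a,b,c)$.
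\item For $a > b$ and any $c$, the eigensystems in $H^0(D_\cO,\cE(a,b;c))$ are induced from algebraic Hecke characters of the torus. The conclusion of (G1) holds for them, with $\rho_\pi$ a sum of three characters.
\item Multiplication by a nowhere vanishing eigensection of $\det\cH_0$ adds $1$ to each of $a,b,c$. It twists the Galois representation by a polarized crystalline character of $\tau_0$-weight $1$.
\end{enumerate}

We say that a semisimple $\rb$ \textit{occurs} in a Hecke module if it is attached to a maximal ideal in the support. Otherwise the module \textit{vanishes at} $\rb$. Serre duality exchanges $\rb$ and $\rb^\vee$. Our bundles are defined over $\F_{p^2}$, so $\rb$ and $\rb^{(p^2)}$ occur in the same groups. The types of $\rb$ are those of $\rb|_{G_{E_p}}$.

After a ramified extension of $\cO$, a polarized representation has a self-dual lattice with semisimple reduction. Hence, if $\rb$ is the semisimplified reduction of $\rho_\pi$ as in (G1) or (G2), then $\rb$ has a type $\preceq (a,b,c)$.

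\subsection{The Hasse--Witt map}
Let $F$ be the absolute Frobenius of $X$. The Frobenius of $\mathcal{A}$ identifies $F^*\omega^\vee$, with its canonical connection, with the horizontal subbundle $\ker V \subset \cH_0$. This remains true along the boundary \cite[\S6]{GK}. Let $h : F^*\omega^\vee \to \cQ$ be the projection. It vanishes exactly where $\ker V = \omega$. The $\mu$-ordinary Hasse invariant is invertible along $D$ \cite[Theorem 2.11]{dSG2}, so $h$ has no zeros on $D$.

For a local basis $x_1, x_2$ of $\omega^\vee$ put $h_i = h(F^*x_i)$. Then
\[
\alpha = h_1\,dh_2 - h_2\,dh_1
\]
defines a global section of $\Omega^1(\log D) \otimes \cQ^2 \otimes (\det\omega)^p$.

\begin{lemma} \label{lem:KS}
At a zero of $h$, the functions $h_1, h_2$ are local coordinates. At every other point $\alpha$ is non-zero.
\end{lemma}
\begin{proof}
At a zero of $h$, the horizontal sections $F^*x_i$ give a basis of the fibre of $\omega$, and up to sign the $dh_i$ are their Kodaira--Spencer images. Elsewhere $h_2F^*x_1 - h_1F^*x_2$ is a nowhere vanishing section of $\omega$, with Kodaira--Spencer image $\alpha$.
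\end{proof}

\begin{lemma} \label{lem:boundary}
For $a-b \le p$, the groups $H^i(D_\cO,\cE(a,b;c))$ are free and commute with base change.
\end{lemma}
\begin{proof}
On a component of $D$, the residue sequence makes $\omega$ an extension of $\cO_D$ by $\cO_D$. If it split modulo $\varpi$, then $[h_1:h_2]$ would be constant along that component in a suitable basis. So $\alpha$ would vanish there, contrary to Lemma \ref{lem:KS}. Thus the extension class is non-zero in both characteristics. For $m \le p-1$, the successive extension classes in $\Sym^m\omega$ are $1,\dots,m$ times this class. Hence $h^0 = h^1 = 1$ on each component, in both characteristics.
\end{proof}

\subsection{Vanishing results}
The arguments below are of the kind used in \cite{LS, Ale, GK}.

\begin{proposition} \label{prop:van}
\begin{enumerate}[(i)]
\item $H^i(X,\Sym^m\omega \otimes \cL^l(-D)) = 0$ for $i > 0$, $0 \le m \le p-1$ and $l \ge 6$.
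\item $H^i(X,\cL^{-j}) = 0$ for $i \le 1$ and $j \ge 1$.
\item $H^0(X,\Sym^m\omega \otimes \cL^l) = 0$ if $m < 2p$ and $l \le -2$, or if $p < m < 2p$ and $l = -1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The bundle $\cH_1$ is an extension of $\omega \otimes \cL^{-1}$ by $\cL$, and Verschiebung maps it onto $F^*\omega$. Hence, if $A$ and the twisted bundle $\omega\langle A \rangle$ are nef, then so is $\omega\langle (A+\cL)/p \rangle$. Starting from a sufficiently ample $A$ and passing to the limit, we find that $\omega\langle \cL/(p-1) \rangle$ is nef.

We now use \cite[Corollary 3.8]{Har}. It gives $H^i(P,K_P + \lceil A \rceil) = 0$ for $i>0$, when $P$ is smooth and projective of dimension less than $p$, and $A$ is an ample $\Q$-divisor whose fractional part is supported on a simple normal crossings divisor that lifts with $P$ to $W_2$. For (i), take $P = \mathbb{P}(\omega)$ and $A = \cO(m+2) + (l-4)\cL - \eta D$. This is ample because $l-4 > (m+2)/(p-1)$, and we have $K_P = \cO(-2) + 4\cL - D$. For (ii), take $P = X$ and $A = j\cL - \eta D$, and apply Serre duality.

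For (iii), regard $h$ as a section of $\cO(p) \otimes \cL^{-1}$ on $\mathbb{P}(\omega)$. This is the section $\ha_{12}$ of \cite[\S3.7]{Son}. Its divisor $Y$ is reduced, and is smooth over $\Sh_{K,\F}$. By \cite[\S3.7, \S4]{Son}, there is a section $\ha_2 \in H^0(Y,\cO(p+1))$ whose divisor $C$ is a reduced union of Fermat curves lying over the supersingular locus, and $\cO(1)$ has negative degree on each of these curves. Therefore, on every component of $Y$, the sections of $\cO(n(p+1))$ are the multiples of $\ha_2^n$.

Suppose that a section $g$ of $\cO(m) \otimes \cL^l$ is non-zero on some component of $Y$. Since $\cL$ is big there, the previous sentence rules out $l < 0$. If $l = 0$ it gives $(p+1)\operatorname{div}(g) = mC$, which rules out $0 < m \le p$. So in either of these two ranges, every section over $\mathbb{P}(\omega)$ is divisible by $h$. A section as in (iii) is therefore divisible by $h^2$. It must be zero, because $m < 2p$.
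\end{proof}

\subsection{Two congruences}
\begin{proposition} \label{prop:cong}
Let $1 \le r \le p-1$, and suppose that $\rb$ occurs in $H^0(X,\cE(r,0;0)(-D))$. Then $\rb$ has a type $\preceq (r,-1,-p)$. If $r \ge 2$, it also has a type $\preceq (r-1,0,-p)$.
\end{proposition}
\begin{proof}
Let $f$ be an eigenform. Verschiebung gives a Hecke-equivariant map $V : \omega \to \cL^p$, which has only finitely many zeros by Lemma \ref{lem:KS}. View it as a section of $\omega \otimes (\det\omega)^{-1} \otimes \cL^p$. Its product with $f$ is a non-zero cusp form in $\cE(r,-1;-p)$.

If $r \ge 2$, we can also contract $f$ with $V$, and obtain a cusp form in $\cE(r-1,0;-p)$. Suppose that this vanishes. Since $r-1 < p$, the form $f$ is then, away from the zeros of $V$, a section of
\[
(\ker V|_\omega)^{r-1} \otimes \cL^2 \cong \cL^{2-(r-1)(p-1)}.
\]
The exponent is negative, so $f = 0$, a contradiction.

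Both forms lift to $\cX$ by Proposition \ref{prop:van}(i). We conclude by the Deligne--Serre lemma and (G1).
\end{proof}

\subsection{An exact sequence}
\begin{proposition} \label{prop:sequence}
There is a Hecke-equivariant exact sequence
\[
0 \to \cE(0,-p;1) \xrightarrow{\ \iota\ } F_*\cE(0,-1;p) \xrightarrow{\ \theta\ } F_*\cE(p+1,p;p) \xrightarrow{\ \mathfrak{c}\ } \cE(p+1,1;1) \to 0,
\]
in which $\iota : \Sym^{p-1}\omega^\vee \to F_*\cQ^{p-1}$ is adjoint to $\Sym^{p-1}h$.
\end{proposition}
\begin{proof}
Where $h_1 \ne 0$, put $\theta(gh_1^{p-1}) = h_1^{p-1}\,dg \wedge \alpha$. A change of basis multiplies $h_1$ by a function whose differential is proportional to $\alpha$. So $\theta$ is well defined away from the zeros of $h$, and it extends over them by Hartogs' lemma. Its target is
\[
\Omega^2(\log D) \otimes \cQ^{p+1} \otimes (\det\omega)^p = \cE(p+1,p;p).
\]
Let $\xi$ be a section of this line bundle, and $y$ a section of $\Sym^{p-1}\omega^\vee$. The product $\xi\iota(y)$ lies in $\Omega^2(\log D) \otimes F^*(\cQ^2 \otimes \det\omega)$. Applying the Cartier operator gives a section $\mathfrak{c}(\xi)(y)$ of $(\det\omega)^2$, and this defines $\mathfrak{c}$. These constructions commute with prime-to-$p$ isogenies, and with \'etale pullbacks and traces. Hence they are Hecke-equivariant.

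Near a point where $h_1 \ne 0$, Lemma \ref{lem:KS} lets us complete $t = h_2/h_1$ to \'etale coordinates $(t,w)$. At a boundary point we take $w$ to be an equation for $D$. The $t^iw^j$ with $0 \le i,j < p$ form a basis of $F_*\cO_X$. Up to sign, $\theta$ is $\partial_w$ in the interior and $w\partial_w$ at the boundary. Its kernel is spanned by the $t^i$, and this is the image of $\iota$. Its cokernel has the basis $t^iw^{p-1}dt \wedge dw$ in the interior, and $t^i\,dt \wedge dw/w$ at the boundary. The Cartier operator pairs this basis perfectly with the $t^i$. This proves exactness away from the zeros of $h$.

At a zero of $h$, the monomials of degree $p-1$ in the coordinates $h_1, h_2$ are part of a basis of $F_*\cO_X$. So $\iota$ is the inclusion of a subbundle, and its transpose $\mathfrak{c}$ is surjective. Thus $\theta$ induces a map of vector bundles $\operatorname{coker}\iota \to \ker\mathfrak{c}$. It is an isomorphism outside a finite set, and hence everywhere.
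\end{proof}

\begin{corollary} \label{cor:sequence}
\begin{enumerate}[(i)]
\item $H^0(X,\cE(0,-p;c)) = 0$ for $c \ge 1$, and $H^1(X,\cE(0,-p;c)) = 0$ for $c \ge 2$.
\item Suppose that $H^0(X,\cE(p+1,p;p))$ vanishes at $\overline{\sigma}^{(p)}$. Then $H^1(X,\cE(0,-p;1))$ vanishes at $\overline{\sigma}$. If moreover $\overline{\sigma}$ occurs in $H^0(X,\cE(p+1,1;1))$, then it occurs in the kernel of $H^2(\iota)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Tensor the sequence with $\cL^{1-c}$. By Proposition \ref{prop:van}(ii), its second term has no cohomology in degrees $0$ and $1$. So the first term has no sections, and its $H^1$ embeds in $H^0(X,F_*\cL^{2-p(c-1)})$. This proves (i).

For (ii), take $c = 1$. The functor $F_*$ twists the action of $\F$ by Frobenius, so $H^0$ of the third term vanishes at $\overline{\sigma}$. This gives the first claim. It also shows that, at $\overline{\sigma}$, the connecting maps
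\[
H^0(X,\cE(p+1,1;1)) \to H^1(X,\operatorname{im}\theta) \to \ker H^2(\iota)
\]
are both injective.
\end{proof}

\section{Prismatic cohomology} \label{sect:prism}
In this section we fix $1 \le r \le p-1$.

\subsection{The coefficient system}
Let $W$ be the Weyl module for $\GL_3$ over $\Z_p$ of highest weight $(2p-r-2,p-r-1,0)$, and let $s$ be the sum of these entries. This weight is $p$-restricted, and its first two entries differ by $p-1$. So $W/p$ is irreducible by the sum formula \cite[II.8.19]{Jan}, and it is also irreducible for the Lie algebra \cite[II.3.15]{Jan}. In particular $W$ is a tilting module. It is therefore a summand of the tilting module $\mathrm{std}^{\otimes(p-1)} \otimes (\wedge^2\mathrm{std})^{\otimes(p-r-1)}$, which has the same highest weight, and hence of $\mathrm{std}^{\otimes s}$. By integral Schur--Weyl duality, it is cut out by an element of $\Z_p[S_s]$.

Put $\cV_i = W(\cH_i)$. Using (G3), we give $\cV_i$ the Hecke action of $W(\cH_i) \otimes (\det\cH_i)^{r+1-p}$. Then $\cV_0$ has infinitesimal character $(p,0,r-p)$, and $\cV_1$ is its dual. Consider the graded complex of $\cV_i \otimes \Omega^\bullet(\log D)$ for the Hodge filtration. Write $H^n_{\Hod}$ for its hypercohomology, and $\cK_i^j$ for its $j$-th cohomology sheaf.

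\begin{proposition} \label{prop:kostant}
The $\cK_i^j$ are vector bundles on $\cX$ whose formation commutes with base change, and $\cK_1^j$ is Serre dual to $\cK_0^{2-j}(-D)$. For $j = 0,1,2$, the sheaf $\cK_1^j$ lies in the single Hodge degree $0$, $p-r$, $2p-r$ respectively. The degrees of the $\cK_0^j$ are $0$, $p$, $2p-r$, each increased by $p-1-r$. We have
\[
\cK_0^0 = \cE(0,r-p;p), \qquad \cK_0^2 = \cE(p,0;r-p), \qquad \cK_1^0 = \cE(0,-p;p-r).
\]
Over $X$ we have $\cK_1^1 = \cE(p-r,-p;0)$, and there is an exact sequence
\begin{equation} \label{eq:middle}
0 \to \cE(r,0;0) \to \cK_0^1 \to \cE(p,r-p;0).
\end{equation}
\end{proposition}
\begin{proof}
The graded complex is associated with the Koszul complex of $W$ for the abelian Lie algebra $\mathfrak{u}$ that corresponds to the log tangent bundle. In characteristic $0$, its cohomology is given by Kostant's theorem. Since $W/p$ is irreducible for the Lie algebra, its $\mathfrak{u}$-invariants are its lowest graded piece, and its $\mathfrak{u}$-coinvariants are its highest graded piece. So $H^0$ and $H^2$ have the same characters as in characteristic $0$. By the Euler characteristic, so does $H^1$. This proves everything except the last sentence.

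Consider $\cV_0$ modulo $p$, and work with representations of $\GL_2$ up to twist. As a $\Sym\mathfrak{u}$-module, $W/p$ is generated by its highest graded piece $\Sym^{p-1}$. The group $H^1$ is the space of minimal relations, and it lies entirely in degree $p-r$. Hence it is a submodule of $\Sym^{p-1} \otimes \Sym^{p-r}$ with the character of $\Sym^{2p-r-1}$.

It therefore contains the highest weight vector. That vector generates a copy of the Weyl module of highest weight $2p-r-1$, embedded by the dual of the multiplication map. Comparing dimensions, $H^1$ is this Weyl module. Its canonical map to $\Sym^{2p-r-1}$ has kernel $\Sym^{r-1} \otimes \det^{p-r}$. This gives \eqref{eq:middle}, and duality gives $\cK_1^1$.
\end{proof}

In particular $H^n_{\Hod}(X,\cV_i) = \bigoplus_j H^{n-j}(X,\cK_i^j)$. We write $e_i : H^2_{\dR}(X,\cV_i) \to H^2(X,\cK_i^0)$ for the edge map. We shall consider representations $\rb$ with the following property:
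\begin{equation} \tag{H}
H^1(X,\cK_1^0) \text{ vanishes at } \rb^\vee \text{ and at } \rb^{(p)}.
\end{equation}
By Corollary \ref{cor:sequence}(i), this is automatic when $r \le p-2$. By the same corollary and Proposition \ref{prop:van}(iii), it implies that
\begin{equation} \label{eq:low}
H^n_{\Hod}(X,\cV_1) \text{ vanishes at } \rb^\vee \text{ and at } \rb^{(p)} \text{ for } n \le 1.
\end{equation}

\subsection{The prismatic complex} \label{sect:complex}
By \cite[Theorem 2.15]{Lan}, the fibre power $\mathcal{A}^s$ has smooth projective toroidal compactifications $Z$ over $\Z_{p^2}$ with normal crossings boundary. Prime-to-$p$ isogenies and Hecke translations extend to them after refinement. The Leray spectral sequence expresses their log de Rham and Hodge cohomology through that of the compactified surface, with coefficients in $\wedge^\bullet(\cH_0 \oplus \cH_1)^{\oplus s}$.

Let $\Delta(Z)$ be the log prismatic cohomology of $Z$ over the prism $(\Z_{p^2}[[z]],(q))$. By \cite[Theorems 2 and 7]{KY}, it has the following properties, functorially in $Z$.
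\begin{enumerate}[(P1)]
\item It is a perfect complex which commutes with base change. Its linearized Frobenius becomes invertible after inverting $q$.
\item The complex $\Delta(Z)/q$ has an increasing filtration with graded pieces $R\Gamma(Z,\Omega^j_{\log})[-j] \otimes (q/q^2)^{-j}$. Modulo $p$, this is the conjugate filtration with its Cartier isomorphism.
\item The complex $\varphi^*\Delta(Z)/q$ is log de Rham cohomology. Frobenius modulo $q$ is the composite $\varphi^*\Delta(Z)/q \to R\Gamma(Z,\cO) \to \Delta(Z)/q$ of the two edge maps, as follows from its factorization through $L\eta_q$.
\item Its \'etale realization is the \'etale cohomology of the geometric generic fibre of $\mathcal{A}^s$.
\end{enumerate}
The automorphism $\gamma$ of the prism acts on $\Delta(Z)$. By base change, it acts trivially on $\Delta(Z)/z$.

\subsubsection{Hecke operators}
By (P2), $\Delta(Z)$ does not change under refinement of $Z$. For $K'$ normal in $K$, choose an equivariant compactification $Z'$ at level $K'$. Then $\Delta(Z) \cong R\Gamma(K/K',\Delta(Z'))$. Indeed, (P2) reduces this to the same statement for automorphic bundles, which holds because the covering of compactified surfaces is tamely ramified. Corestriction therefore gives trace maps, and hence Hecke operators in the derived category. They commute with $\varphi$, with $\gamma$, and with the comparisons above.

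\subsubsection{The summand}
The group $(\cO_E \otimes \Z_{(p)})^\times$ acts on the bundles $\wedge^a\cH_0 \otimes \wedge^b\cH_1$, for $0 \le a,b \le 3$, by characters that are distinct modulo $\varpi$. Consider its action on each factor of $\mathcal{A}^s$, the element of $\Z_p[S_s]$ above, and the Hecke operators. Limits of $n!$-th powers of suitable combinations of these give an idempotent of $\Delta(Z) \otimes_{\Z_p} \cO$. It cuts out the coefficient system $W$ and localizes at a given maximal ideal $\fn$.

Shift this summand by $s$, and split it according to the two embeddings of $\Z_{p^2}$. We obtain perfect complexes $C_0, C_1$ of $\Lambda$-modules. Let $\cX'$ be the analogue of $\cX$ for the embedding $\tau_1$, with special fibre $X'$. A representation $\overline{\sigma}$ occurs on $X'$ exactly when $\overline{\sigma}^{(p)}$ occurs on $X$. We label the two complexes so that
\[
\varphi^*C_1/q = R\Gamma_{\dR}(\cX,\cV_1)_\fn, \qquad \varphi^*C_0/q = R\Gamma_{\dR}(\cX',\cV_0)_\fn.
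\]
The graded pieces of $C_0/q$ are then given by $H^*_{\Hod}(\cX,\cV_1)_\fn$, and those of $C_1/q$ by $H^*_{\Hod}(\cX',\cV_0)_\fn$. It follows that each of the two Hodge cohomologies bounds both complexes. That is, for $i = 0,1$,
\begin{equation} \label{eq:bound}
\dim H^n(C_i \otimes^{\mathbf{L}} \F) \le \min\bigl(\dim H^n_{\Hod}(X,\cV_1)_\fn,\ \dim H^n_{\Hod}(X',\cV_0)_\fn\bigr).
\end{equation}
Let $T$ be the localization at $\fn$ of the \'etale $H^2$ of $\Sh_{K,\overline{E}}$, with coefficients in the $\cO$-local system cut out by the same idempotent.

\subsection{The Wach module}
\begin{proposition} \label{prop:wach}
Assume (H). Then $H^1_{\dR}(X,\cV_0)$ vanishes at $\rb$. Let $\fn$ be a maximal ideal with Galois representation $\rb^\vee$, and put $m = \dim H^2(X,\cK_1^0)_\fn$. Then the modules $\bN_i = H^2(C_i)$ form the Wach module of $T$, and they have the following properties.
\begin{enumerate}[(i)]
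\item The weights of $\bN_i$ are among the Hodge degrees of the sheaves $\cK_{i+1}^j$. The weight $0$ has multiplicity $m$ in $\bN_0$.
\item The rank of $\varphi : \bNb_1/z \to \bNb_0/z$ equals the rank of $e_1$ at $\fn$.
\item Suppose that $r = p-1$, and that $H^2(\iota)$ is not injective at $\fn$. Then there exists $v \in \bNb_0 \setminus z\bNb_0$ with $\nabla v \in z\bNb_0$ and $\varphi(v) \in z^{p-1}\bNb_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{eq:low} and \eqref{eq:bound}, applied to the ideals with representation $\rb^{(p)}$.

Now localize at $\fn$. By \eqref{eq:low}, $H^n_{\Hod}(X,\cV_1) = 0$ for $n \le 1$. By \eqref{eq:low} and Serre duality, $H^n_{\Hod}(X',\cV_0(-D)) = 0$ for $n \ge 3$. Hence
\[
H^4_{\Hod}(X',\cV_0) = 0, \qquad H^3_{\Hod}(X',\cV_0) = H^1(D,\cK_0^2).
\]
By Lemma \ref{lem:boundary}, the dimension $b_3$ of the last group is the same as in characteristic $0$. There the Hodge spectral sequence degenerates, so $b_3$ is the third Betti number. By (P4), it is the generic rank of $H^3(C_i)$.

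By \eqref{eq:bound}, a minimal free complex for $C_i$ lies in degrees $2$ and $3$, and has rank at most $b_3$ in degree $3$. So its differential is zero. Thus $\bN_i$ is free and commutes with base change, and $\bN$ is a Wach module. Its realization is $T$, by (P4). We also see that $\dim H^3_{\dR}(X',\cV_0) = b_3$. No differential of the Hodge spectral sequence can then enter degree $3$, so $e_0$ is surjective on $X'$.

On the $j$-th graded piece of $\bN_i/q$, the operator $\gamma$ acts by $(1+\epsilon)^{-j}$. By Lemma \ref{lem:res}(ii), this piece accounts for the weight $j$. The group $H^2(\cX,\cK_1^0)$ is free of rank $m$, because $H^1(X,\cK_1^0) = 0$. This proves (i).

The edge map $H^2(X,\cK_1^0) \to \bNb_0/z$ is injective, because $H^1_{\Hod}(X,\cV_1) = 0$. So (ii) follows from (P3).

For (iii), note that $\cK_1^0 = \Sym^{p-1}\omega^\vee$ and $\cK_0^0 = \cQ^{p-1}$. By (P2), the composite
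\[
H^2(X,\cK_1^0) \hookrightarrow \bNb_0/z = H^2_{\dR}(X',\cV_0) \xrightarrow{e_0} H^2(X',\cK_0^0)
\]
is induced by the $p$-th power map on the structure sheaf of $Z$ modulo $p$. It is therefore $H^2(\iota)$. Let $\overline{v} \in \bNb_0/z$ be the image of a non-zero element of its kernel. That element lifts to $H^2(\cX,\cK_1^0)$, whose image in $\bN_0/q$ is killed by $\nabla$. So $\nabla\overline{v} = 0$.

The group $H^2(\cX',\cK_0^0)$ is free by Proposition \ref{prop:van}(ii), and $e_0$ is surjective. Hence $\overline{v}$ lifts to some $v \in \bN_0$ whose image in $\varphi^*\bN_0/q$ is killed by the edge map. By (P3), $w = \varphi(v)$ lies in $q\bN_1$. By \eqref{eq:nabla}, $\nabla w \in q^{p-1}\bN_1$. The weights of $\bN_1$ lie in $\{0,p,p+1\}$, so Lemma \ref{lem:res}(ii) shows that $\nabla$ is injective on $q^j\bN_1/q^{j+1}\bN_1$ for $1 \le j \le p-2$. By induction $w \in q^{p-1}\bN_1$, and we reduce modulo $\varpi$.
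\end{proof}

\subsection{From cohomology to admissible pairs}
We recall the Galois action on $T[1/p]$. It is described in \cite{LR, Mor} for intersection cohomology, and in \cite{Pin} for the boundary. To each eigensystem $\pi$ in $T[1/p]$ one attaches a three-dimensional representation $R_\pi$ of $G_E$. Its labelled Hodge--Tate weights are the two triples of Hodge degrees in Proposition \ref{prop:kostant}. Every irreducible constituent of the $\pi$-part of $T[1/p]$ is a constituent of $R_\pi$.

After conjugating $T$ by complex conjugation if necessary, we have $R_\pi = \rho_\pi^\vee \otimes \psi_\pi$. Here $\psi_\pi$ is a crystalline character determined by the central character of $\pi$, so its weights and its reduction do not depend on $\pi$. The $\tau_0$-weights of $\rho_\pi^\vee$ are $(p,0,r-p)$. This is a translate of the Hodge degrees for $\cV_1$, and not of those for $\cV_0$. So $\bN_0$ is the $\tau_0$-component of the Wach module.

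\begin{proposition} \label{prop:pairs}
In the situation of Proposition \ref{prop:wach}, assume that $m \ge 1$. Then $\rb$ has a type $\preceq (p,0,r-p)$. In each of the following cases, it has an $r$-admissible pair $(L,M)$ with the stated property.
\begin{enumerate}[(i)]
\item If $e_1$ is not surjective at $\fn$, then $p$ is not an entry of $[L:\Psi M]$.
\item If $e_1$ is surjective at $\fn$ and $\rb$ is irreducible, then $r$ is not an entry of $[L:\Psi M]$.
\item If $r = p-1$ and $H^2(\iota)$ is not injective at $\fn$, then there exists $v \in L \setminus zL$ with $\nabla v \equiv v \bmod zL$ and $\varphi(v) \in z^{-1}M^\vee$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $T \ne 0$, the first claim follows from (G1).

An endoscopic or Eisenstein $\pi$ may contribute only part of $R_\pi$. Add to $T$ a lattice in the sum of the missing constituents. We obtain a crystalline lattice $T'$ such that the semisimplification of $T'[1/p]$ is a sum of $n$ representations $R_\pi$. Twist $T'$ by the inverse of one $\psi_\pi$, and let $\bN'$ be its Wach module. The weights of $\bN'_0$ are $n$ copies of $(p,0,r-p)$, and those of $\bN'_1$ are their negatives. The semisimplification of $T'/\varpi$ is now $\rb^{\oplus n}$.

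Choose a composition series of $T'/\varpi$ as a representation of $G_E$. It induces a saturated filtration of $\bNb'$, whose graded pieces are Wach lattices. Grouping them into $n$ copies of $\rb$, we obtain Wach lattices $L_j \subset D_0$ and $M_j^\vee \subset D_1$ for $1 \le j \le n$. The bounds of Lemma \ref{lem:res}(ii) pass to graded pieces, while residues and determinants are additive. Hence each pair $(L_j,M_j)$ is $r$-admissible. Moreover, the $3n$ entries of the $[L_j:\Psi M_j]$ have sum $nr$, and exactly $n$ of them are congruent to $r$. It follows that $p$ and $r-p$ occur equally often among these entries.

Put $\phi = z^{p-r}\varphi : \bNb'_1/z \to \bNb'_0/z$. Its rank is at least the sum of its ranks on the graded pieces, which is the number of entries equal to $r-p$.

In case (i), $\phi$ has rank less than $m$ on the summand coming from $T$, by Proposition \ref{prop:wach}(ii). On the other summand, its rank is at most the multiplicity $n-m$ of the lowest weight. So fewer than $n$ entries equal $r-p$, and fewer than $n$ equal $p$. Some pair therefore has no entry $p$.

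In case (ii), we have $T' = T$ and $n = m$, and $\phi$ has rank $n$. Its image lies in the generalized eigenspace of residue $r$, which has dimension $n$. So $\phi$ maps onto this eigenspace. The same then holds for the last graded piece, since it is a quotient of $\bNb'$. For the corresponding pair, every entry congruent to $r$ equals $r-p$.

In case (iii), the twist lowers the weights of $\bN_0$ by $1$ and those of $\bN_1$ by $p$. So the vector of Proposition \ref{prop:wach}(iii) now satisfies $\nabla v \equiv v \bmod z$ and $\varphi(v) \in z^{-1}\bNb'_1$. Both conditions depend only on $v$ modulo $z$. Take the first step of the filtration which contains $v$ modulo $z$, and project to the corresponding graded piece.
\end{proof}

\section{Local-global compatibility} \label{sect:proofs}

\subsection{Irregular forms and the edge map}
\begin{proposition} \label{prop:drop}
Let $1 \le r \le p-1$. Suppose that $\rb$ satisfies (H) and occurs in $H^0(X,\cE(r,0;0)(-D))$. Then $\rb$ occurs in $H^0(X,\cE(p,0;r-p)(-D))$, and it has a type $\preceq (p,0,r-p)$. It also has an $r$-admissible pair $(L,M)$ such that $p$ is not an entry of $[L:\Psi M]$.
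\end{proposition}
\begin{proof}
By \eqref{eq:middle}, a cuspidal eigenform $f$ gives a non-zero class in $H^0(X,\cK_0^1) \subseteq H^1_{\Hod}(X,\cV_0)$. This class is not a boundary in the Hodge spectral sequence, because $H^0(X,\cK_0^0) = 0$ by Proposition \ref{prop:van}(iii). It cannot survive, because $H^1_{\dR}(X,\cV_0)$ vanishes at $\rb$ by Proposition \ref{prop:wach}. There is only one higher Hodge degree, so $f$ has a non-zero differential $g \in H^0(X,\cK_0^2)$.

Since $f$ is cuspidal, we can compute this differential in the de Rham complex of $\cV_0(-D)$. Thus $g$ is a cusp form, and its class in $H^2_{\dR}(X,\cV_0(-D))$ is zero. Under Serre duality, $g$ is a non-zero functional on $H^2(X,\cK_1^0)$ which kills the image of $e_1$. So $e_1$ is not surjective at the maximal ideal $\fn$ dual to that of $g$. Now apply Proposition \ref{prop:pairs}(i).
\end{proof}

\subsection{The crystalline lift}
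By (G3) and Proposition \ref{prop:lift}, Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}
Let $1 \le r \le p$. If $\rb$ occurs in $H^0(X,\cE(r,0;0))$, then $\rb$ has type $(r,0,0)$.
\end{theorem}
\begin{proof}
Suppose first that $\rb$ occurs in $H^0(D,\cE(r,0;0))$. By Lemma \ref{lem:boundary} and (G2) it has a type $\preceq (r,0,0)$, and such a type equals $(r,0,0)$. So we may assume that $\rb$ occurs in the space of cusp forms.

\textit{The case $2 \le r \le p-2$.} Combine Proposition \ref{prop:cong} with Lemma \ref{lem:HV}.

\textit{The case $r = 1$.} Here (H) is automatic. Combine Propositions \ref{prop:cong} and \ref{prop:drop} with Lemma \ref{lem:adm-1}.

Before going on, we record a consequence of the case $r=1$. Suppose that a representation $\rb$ does not have type $(p,p,0)$. By \eqref{eq:psi}, it does not have type $(0,-1,-1)$, and so it does not have type $(p+1,p,p)$. The representations $\rb^{\vee(p)}$ and $\rb^{(p^2)}$ have the same types as $\rb$. By the case $r=1$ and (G3), neither of them occurs in $H^0(X,\cE(p+1,p;p))$. Thus Corollary \ref{cor:sequence}(ii) applies to $\overline{\sigma} = \rb^\vee$ and to $\overline{\sigma} = \rb^{(p)}$. In particular, $\rb$ satisfies (H) for $r = p-1$.

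\textit{The case $r = p-1$.} If $\rb$ has type $(p,p,0)$, combine Proposition \ref{prop:cong} with Lemma \ref{lem:pp0}. Otherwise (H) holds, and Proposition \ref{prop:drop} gives an admissible pair without the entry $p$. By Lemma \ref{lem:adm-p-1}(i), this pair has $L = M$ and $t(L) = (p-1,0,0)$.

\textit{The case $r = p$.} After twisting, we must show that any $\overline{\sigma}$ occurring in $H^0(X,\cE(p+1,1;1))$ has type $(p+1,1,1)$. Equivalently, $\rb = \overline{\sigma}^\vee$ must have type $(p,p,0)$. Suppose that it does not. Then (H) holds for $r = p-1$. By Corollary \ref{cor:sequence}(ii), $H^2(\iota)$ has a non-zero kernel at some maximal ideal $\fn$ with representation $\overline{\sigma}$. In particular $m \ge 1$. Proposition \ref{prop:pairs}(iii) now contradicts Lemma \ref{lem:adm-p-1}(ii).
\end{proof}

\subsection{The converse}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
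Put $r = k+1$, so that $2 \le r \le p-3$ and (H) holds. After twisting, the two bundles in the statement are $\cE(r,0;0)$ and $\cK_0^2$. Since $\rb$ is irreducible, it does not occur in their sections over $D$, by Lemma \ref{lem:boundary} and (G2). So all the eigenforms concerned are cuspidal. Theorem \ref{thm:main} and Proposition \ref{prop:drop} then show that (i) implies (ii).

Assume (ii), and suppose that (i) fails. By Serre duality, there is a maximal ideal $\fn$ with representation $\rb^\vee$ for which $m \ge 1$. We claim that
\[
H^3_{\Hod}(X,\cV_1) = H^2(X,\cK_1^1) \oplus H^1(X,\cK_1^2)
\]
vanishes at $\fn$. The first summand is dual to $H^0(X,\cK_0^1(-D))$. This vanishes at $\rb$, by \eqref{eq:middle}, Proposition \ref{prop:van}(iii) and the failure of (i). For the second summand, we have $\cK_1^2 = \cE(p-r,0;-p)$, so Proposition \ref{prop:van}(i) identifies it with $H^1(D,\cK_1^2)$. This is dual to $H^0(D,\cK_0^0)$, in which only reducible representations occur. The claim follows.

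Hence $e_1$ is surjective at $\fn$. Proposition \ref{prop:pairs}(ii) gives an $r$-admissible pair $(L,M)$ such that $r$ is not an entry of $[L:\Psi M]$. This contradicts Lemma \ref{lem:adm-unique}.
\end{proof}

\end{document}
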